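\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ImG}{\mathrm{Im}\,\Gamma}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Critical Schwinger pair production in three dimensions -- universality without planar symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the onset of pair production by static electromagnetic fields that depend on all three spatial coordinates. For planar electric fields, the rate is known to vanish at the critical point with exponent $\beta=3$. We prove this law for electric and magnetic layers with periodic, quasiperiodic or disordered transverse structure of any strength, provided the potential stays between its asymptotic values and approaches them fast enough. The amplitude follows from the Dirac equation at the critical point and can vanish only at isolated field strengths. For planar electric fields, we obtain it as a convergent series at every field strength and show that only the Klein step maximizes it. Our decay condition is sharp. For $E\sim|x|^{-3}$ we find the exact exponent, which exceeds $3$ however strong the field is.
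\end{abstract}

\maketitle

\section{Introduction}

A critical exponent is universal to the extent that it survives changes of the microscopic system. In statistical physics, two demanding tests are the breaking of a symmetry and the addition of quenched disorder. Either can move a transition into a different universality class \cite{Harris}.

Schwinger pair production \cite{Schwinger} has a critical point of its own, since a static field must supply the rest energy of a pair. Gies and Torgrimsson treated the imaginary part of the effective action as an order parameter for this transition. They first found a family of exponents in the semiclassical regime \cite{GT1}. They then showed by asymptotic matching that a single exponent $\beta=3$ takes over closer to the critical point, for fields falling off faster than $|x|^{-3}$, and computed the amplitude for weak and for strong fields \cite{GT2}. Pimentel, Polyakov and Tarnopolsky obtained the corresponding singularity below threshold and its dependence on the dimension \cite{PPT}. Further work includes exactly solvable profiles \cite{AGG}, the sharp limit of the Sauter step \cite{Evans}, numerical optimization of profiles \cite{Unger} and spatial kinetic equations \cite{AK}.

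All of these results concern planar fields, for which the wave equation is an ordinary differential equation. To our knowledge, the law of \cite{GT2} has not been established without this symmetry, and its fate is not obvious. The field does not become weak at the critical point, so its transverse structure is not a small perturbation. A disordered layer contains rare configurations, and magnetic fields can support fermionic zero modes. Either might produce a resonance at threshold, which would change the exponent \cite{PPT}. Here we prove that no such resonance occurs, and that the cubic law extends to three-dimensional fields.

We build on low-energy scattering theory \cite{DT,Klaus,JN} and on the calculus of stationary functions used in homogenization \cite{PV}, which has recently been applied to Helmholtz scattering by thin random coatings \cite{BFG}. The main new ingredient is a bound on the Dirac resolvent at the critical point that does not depend on the transverse structure. It combines a positivity identity with a weighted estimate of Carleman type \cite{Carleman}.

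Section~\ref{sec:summary} defines the fields and collects the results. The scaling law is derived in Sect.~\ref{sec:derivation}, and its amplitude is evaluated for strong fields in Sect.~\ref{sec:strong} and for planar fields in Sect.~\ref{sec:planar}. Section~\ref{sec:slow} treats slowly decaying fields, Sect.~\ref{sec:scalar} scalar QED, and Sect.~\ref{sec:conclusion} concludes.

\section{Universality beyond planar fields}\label{sec:summary}

We work at one loop, set $\hbar=c=m=1$ and absorb the charge into the field. Extending the parametrization of \cite{GT2}, we write
\be
A_0=\frac{1+f(u,\mathbf y)}{\gamma},\qquad \mathbf A=\frac{\mathbf g(u,\mathbf y)}{\gamma},\qquad \gamma=\frac{k}{E_0},\qquad (u,\mathbf y)=k\mathbf x ,
\ee
where $\mathbf y$ denotes the two transverse coordinates. The critical point is approached by $\gamma\uparrow1$ at fixed $E_0$, $f$ and $\mathbf g$. We abbreviate $\epsilon=1-\gamma^2$ and make three assumptions.

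(i) As in \cite{GT2}, the potential stays between its asymptotic values, $|f|\le1$.

(ii) The field is localized in $u$: there is a bounded function $w(u)$ with
\be\label{moment}
|f-\sgn u|+|\mathbf g|\le w(u),\qquad \int\ud u\,(1+|u|)\,w(u)<\infty .
\ee
For a planar field $E\sim|x|^{-d}$ this means $d>3$.

(iii) The field is statistically homogeneous in $\mathbf y$. Precisely, $f$ and $\mathbf g$ are measurable functions of $u$ and of a point in a probability space, on which the transverse translations act ergodically and preserve the measure. The transverse average, which equals the ensemble average, is denoted by $\langle\cdot\rangle$.

Condition (iii) gives meaning to a rate per unit area. It covers planar, periodic, quasiperiodic and random fields, with no restriction on the size or range of the correlations. The electric and magnetic fields may point in any direction.

Our starting point is the standard relation between pair production and scattering in the Klein zone \cite{Nikishov,GG},
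\be\label{order}
\ImG=\frac{L^2T}{2}\int\frac{\ud^2p_\perp\,\ud p_0}{(2\pi)^3}\,\cT .
\ee
Here $L^2T$ is the transverse area times the duration. The tunneling factor $\cT$ is the total transmitted flux for an incident plane wave of unit flux, summed over its spin. As in \cite{GT2}, the right-hand side is half the mean number of pairs, which gives $\ImG$ to leading order in the small tunneling probability.

The main result is that, for every field obeying (i)--(iii) and every $E_0>0$,
\be\label{main}
\boxed{\;\lim_{\gamma\to1}\frac{\ImG}{(1-\gamma^2)^3}=\frac{L^2T}{192\pi}\,\mathrm{tr}\,\tau^\dagger\tau\;}
\ee
with a finite $2\times2$ matrix $\tau$, defined in Eq.~\eqref{tau} below. This matrix is analytic in $E_0$ and tends to the unit matrix as $E_0\to\infty$. Hence $\beta=3$ for all sufficiently strong fields, and for all other field strengths except possibly isolated ones. In scalar QED with a bounded electric field and $\mathbf g=0$, Eq.~\eqref{main} holds with a number $\tau$ that is always positive.

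For planar electric fields in spinor QED, we find $\tau=1/W$ with
\be\label{W}
W=1+\sum_{n=1}^\infty\frac1{E_0^{2n}}\int\limits_{u_1<\dots<u_{2n}}\!\!\!\ud^{2n}u\;\prod_{j=1}^n\big[1+f(u_{2j-1})\big]\big[1-f(u_{2j})\big].
\ee
We call the $n=1$ integral $M[f]$. Since $W\ge1$, the strong-field amplitude $L^2T/96\pi$ of \cite{GT2} is an upper bound for all planar electric fields in our class. Only the sharp step attains it. For three-dimensional electric fields, the leading correction to this amplitude depends only on the averaged potential,
\be\label{strong}
\tau=1-\frac{M[\langle f\rangle]}{E_0^2}+o(E_0^{-2}).
\ee

Finally, condition (ii) is sharp. For planar electric fields with $|f|\le1$ and monotonic tails, $\beta=3$ holds \emph{if and only if} \eqref{moment} is satisfied. In the marginal case $E\simeq E_0c_\pm|kx|^{-3}$ for $x\to\pm\infty$, we obtain
\be\label{beta3}
\beta=2+\nu_++\nu_-,\qquad \nu_\pm=\sqrt{\frac14+\frac{c_\pm}{E_0^2}},
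\ee
for both spinor and scalar QED and at every field strength.

\section{Derivation of the universal critical exponent}\label{sec:derivation}

\subsection{The Dirac equation and the sharp step}\label{sec:step}

We multiply the Dirac equation by $\gamma$ and use $(u,\mathbf y)$ as coordinates. The potentials are then independent of $\gamma$, the mass becomes $\gamma$, and $h=\gamma^2E_0$ takes the place of Planck's constant. Let $\omega=\gamma p_0-1$ and $\mathbf P=\gamma\mathbf p_\perp$. We write the Dirac spinor as $e^{i\mathbf P\cdot\mathbf y/h}(\phi,-i\sigma_1\chi)$, with two-spinors $\phi,\chi$ that are stationary in the sense of (iii).

At fixed $u$, such functions form a Hilbert space with product $(\phi,\chi)=\langle\phi^\dagger\chi\rangle$ and norm $|\cdot|$. The norm $\|\cdot\|$ includes an integration over $u$. The transverse momentum $\mathbf Q=\mathbf P-ih\nabla_\perp$ is self-adjoint, and by ergodicity $\nabla_\perp$ annihilates only the constants. For $\psi=(\phi,\chi)^T$ the Dirac equation reads
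\be\label{Dirac}
H\psi=0,\qquad H=\begin{pmatrix}a&-D_+\\D_-&-b\end{pmatrix},\qquad
D_\pm=h\partial_u-ig_1\pm S(\mathbf Q-\mathbf g_\perp),
\ee
where
\be
a=\gamma+f-\omega,\qquad b=\gamma-f+\omega,\qquad S(\mathbf v)=\sigma_3v_2-\sigma_2v_3 .
\ee
The flux along $u$ is $2\,\im(\phi,\chi)$. Only $|\omega|<1-\gamma$ and $\mathbf P^2=O(\epsilon)$ contribute to \eqref{order}. ``At the critical point'' will therefore mean $\gamma=1$, $\omega=0$, $\mathbf P=0$, $h=E_0$.

Let $H_0$ be the operator for the step, $f=\sgn u$ and $\mathbf g=0$. By \eqref{moment},
\be
V=H-H_0=\sqrt w\,U\sqrt w ,
\ee
where $U$ is a matrix function of norm at most one, independent of $\gamma,\omega,\mathbf P,h$. We will not expand in $V$.

The step commutes with $S\equiv S(\mathbf Q)$. For a spectral value $s$ of $S$, its equation is
\be\label{fiber}
h\phi'=s\phi+b_\pm\chi,\qquad h\chi'=a_\pm\phi-s\chi ,
\ee
with constants $a_\pm,b_\pm$ for $u\gtrless0$. Put $\mu_\pm^2=s^2+a_\pm b_\pm$. In closed channels we take $\mu_\pm\ge0$. In open channels we take $\mu_-=-ip$ and $\mu_+=iq$, with the positive momenta given by
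\be\label{pq}
p^2=(1+\omega)^2-\gamma^2-s^2,\qquad q^2=(1-\omega)^2-\gamma^2-s^2 .
\ee
The solutions that are outgoing or decaying on the left and on the right are
\be
\psi_L=\begin{pmatrix}1\\(\mu_--s)/b_-\end{pmatrix}e^{\mu_-u/h}\quad(u\le0),\qquad
\psi_R=\begin{pmatrix}(s-\mu_+)/a_+\\1\end{pmatrix}e^{-\mu_+u/h}\quad(u\ge0),
\ee
continued across $u=0$ with \eqref{fiber}. With $\cW_0=\phi_L\chi_R-\chi_L\phi_R$, the outgoing Green function is
\be\label{G}
G(u,u')=-\frac{\theta(u'-u)\,\psi_L(u)\psi_R(u')^T+\theta(u-u')\,\psi_R(u)\psi_L(u')^T}{h\cW_0}.
\ee
At the critical point $\cW_0=1+(|s|-s)^2/4\ge1$. For bounded $s$, the Wronskian thus stays away from zero in a neighborhood of that point.

Let $r_\pm(u)=1+\max(\pm u,0)$, so that $r_+r_-=1+|u|$. Let $\varkappa(u)=u\,\re\mu_\pm/h$ for $u\gtrless0$, a nondecreasing function. Since $|\sinh(\mu u)/\mu|\le|u|e^{|u|\re\mu}$, we have for bounded $s$
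\be\label{bounds}
|\psi_L|\le Cr_+e^{\varkappa},\qquad|\psi_R|\le Cr_-e^{-\varkappa},\qquad
|G|\le C\min[r_+(u),r_+(u')]\min[r_-(u),r_-(u')].
\ee
Here and below, $C$ denotes constants that may change from line to line. We now define
\be
\cK=\sqrt w\,G\sqrt w,\qquad \cK_\rho=\rho\,\cK\rho^{-1},\qquad \rho=\sqrt{r_+/r_-}.
\ee
The weight $\rho$ is what allows us to work with only the first moment of $w$. By \eqref{bounds}, the kernels of both operators are bounded by
\be\label{HS}
C\sqrt{(1+|u|)w(u)}\,\sqrt{(1+|u'|)w(u')}.
\ee
For bounded $s$ they are therefore Hilbert--Schmidt, and by dominated convergence they are continuous in $(\gamma,\omega,h,s)$. For large $|s|$, note that $H_0$ and $\rho H_0\rho^{-1}$ differ by bounded terms from the massless Dirac operator, whose inverse has norm $1/|s|$. Both $\cK$ and $\cK_\rho$ are then $O(1/|s|)$.

Substituting $s\to S(\mathbf Q)$ gives continuous functions of $\mathbf Q$ that vanish at infinity, and hence are uniformly continuous. By the spectral theorem, $\cK$ and $\cK_\rho$ are bounded on the full Hilbert space and converge in norm as the critical point is approached.

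For a constant unit spinor $\xi$, the scattering state solves $\psi=\psi_R\cW_0^{-1}\xi-GV\psi$, or
\be\label{LS}
(1+\cK_\rho U)\,\rho\sqrt w\,\psi=\rho\sqrt w\,\psi_R\cW_0^{-1}\xi .
\ee
Expanding $\psi_R$ for $u<0$ in $\psi_L$ and its complex conjugate shows that the incident flux is $b_-/2p$, with $p$ evaluated at $s^2=\mathbf P^2$. Let $\Pi$ project onto the channels that are open on the right. In these channels the wave approaches $\psi_R\alpha$ as $u\to\infty$, where
\be\label{alpha}
\alpha=\Pi\,\cW_0^{-1}\Big[\xi+\frac1h\int\ud u\;\psi_L^TV\psi\Big].
\ee
It carries the flux $2(\alpha,q\alpha)/a_+$, with $q$ now a function of $\mathbf Q$. Thus
\be\label{T}
\cT=\frac{4p}{a_+b_-}\sum_\xi(\alpha,q\alpha).
\ee

\subsection{Absence of threshold resonances}\label{sec:nores}

The central step is to show that $1+\cK_\rho U$ is invertible at the critical point. For disordered fields this operator is not a compact perturbation of the identity, so excluding a zero mode would not suffice. We prove a quantitative bound instead.

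At the critical point, $a=1+f$ and $b=1-f$ are nonnegative by (i). Let $\cE$ be the space of functions with finite norm
\be
\|\psi\|_\cE^2=\|\psi'\|^2+\|S\psi\|^2+\|\theta(u)\phi\|^2+\|\theta(-u)\chi\|^2 .
\ee
Integrating $\psi'$ gives $|\psi(u)|^2\le C(1+|u|)\|\psi\|_\cE^2$, so $\|\sqrt w\psi\|\le C\|\psi\|_\cE$. We claim that
\be\label{apriori}
\psi\in\cE,\quad H\psi=\sqrt w\,\eta\qquad\Longrightarrow\qquad\|\psi\|_\cE\le C\|\eta\| ,
\ee
where $C$ depends only on $w$ and $E_0$.

Every boundary term in the following argument is the product of a square-integrable factor and a factor that is $O(|u|^{1/2})$. Such a product tends to zero along a sequence $u\to\pm\infty$, so these terms can be dropped.

First, we integrate the identity $h\partial_u(\phi,\chi)=(D_-\phi,\chi)+(\phi,D_+\chi)$ and use $H\psi=\sqrt w\eta$. This gives
\be\label{N}
N^2:=\|\sqrt a\,\phi\|^2+\|\sqrt b\,\chi\|^2\le\|\sqrt w\psi\|\,\|\eta\| .
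\ee
The equation itself, together with $a,b\le2$, then yields
\be\label{Dbound}
\|D_-\phi\|+\|D_+\chi\|\le C(N+\|\eta\|).
\ee

Second, we need to control $\phi$ where $a$ is small. Choose a bounded set $I\subset\{u>0:w\le1\}$ of positive measure, so that $a\ge1$ on $I$. With $\bar w=\sup w$, define a weight $\lambda(u)$ by
\be\label{weight}
h^2\lambda''=(2\bar w+1)\,w-C_I\mathbf 1_I,\qquad\lambda'(\pm\infty)=0,
\ee
where the last condition fixes the constant $C_I$. Outside a bounded interval, $|\lambda'|$ is proportional to a tail integral of $w$. The moment condition \eqref{moment} therefore makes $\lambda'$ integrable and $u\lambda'$ bounded. In particular, $\lambda$ is bounded.

For $v=e^\lambda\phi$, one integration by parts gives
\be\label{Carleman}
\|e^\lambda(h\partial_u-S)\phi\|^2=h^2\|v'\|^2+\|(S+h\lambda')v\|^2+h^2\int\ud u\,\lambda''|v|^2 .
\ee
The operators $h\partial_u-S$ and $D_-$ differ by a matrix of norm $|\mathbf g|\le w$. The left-hand side is thus at most $2\|e^\lambda D_-\phi\|^2+2\bar w\|\sqrt wv\|^2$. The choice \eqref{weight} absorbs the last term and leaves
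\be
\|\sqrt w\,v\|^2\le2\|e^\lambda D_-\phi\|^2+C_I\|\mathbf 1_Iv\|^2\le C(N^2+\|\eta\|^2).
\ee
The same argument applies to $\chi$, with $S\to-S$ and $I\subset\{u<0:w\le1\}$. Together with \eqref{N}, we obtain
\be
\|\sqrt w\psi\|^2\le C\big(\|\sqrt w\psi\|\,\|\eta\|+\|\eta\|^2\big).
\ee
Hence $\|\sqrt w\psi\|$ and $N$ are both bounded by $C\|\eta\|$. Equation \eqref{Carleman} with $\lambda=0$ and its counterpart for $\chi$ then bound $\|\psi'\|$ and $\|S\psi\|$. The inequalities $2\theta(u)\le a+w$ and $2\theta(-u)\le b+w$ bound the remaining terms in $\|\psi\|_\cE$. This proves \eqref{apriori}.

To use this estimate, we check that $G\sqrt w$ maps square-integrable functions into $\cE$. Fix $s$ and take $\eta$ of compact support. For $s\ne0$, the function $G\sqrt w\eta$ decays exponentially. For $s=0$, it is a constant multiple of $(1,0)^T$ far to the left and of $(0,1)^T$ far to the right. In both cases \eqref{apriori} applies to the step at this $s$, with a constant independent of $s$. Integration over the spectrum and density give the assertion.

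Now suppose $(1+tU\cK)\zeta=\eta$ with $0\le t\le1$. Then $\psi=G\sqrt w\zeta\in\cE$ solves $(H_0+tV)\psi=\sqrt w\eta$. The interpolating field satisfies (i) and (ii) with the same $w$, so
\be
\|\zeta\|\le\|\eta\|+\|\sqrt w\psi\|\le C\|\eta\|
\ee
uniformly in $t$. Invertibility at $t=0$ therefore extends to $t=1$ by Neumann series in steps of a fixed size. It follows that $1+tU\cK$, and with it $1+t\cK U$, is invertible for all $0\le t\le1$.

It remains to restore the weight $\rho$. Split the Hilbert space into the regions $|u|<R$ and $|u|>R$. By \eqref{HS} and the $O(1/|s|)$ bound, the outer diagonal blocks of $\cK U$ and $\cK_\rho U$ have norm less than one for large $R$. Invertibility of $1+t\cK U$ and $1+t\cK_\rho U$ is then equivalent to that of their Schur complements on $|u|<R$. These two complements are conjugate by $\rho$, term by term in the Neumann series of the outer block. Since $\rho$ and $1/\rho$ are bounded on $|u|<R$, the operator $1+t\cK_\rho U$ is invertible as well.

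\subsection{The critical limit}

It follows that $(1+\cK_\rho U)^{-1}$ exists for small $\epsilon$ and converges in norm. The incident channel has $\re\mu_-=0$, and the channels in the range of $\Pi$ have $\re\mu_+=0$. In both, $s=O(\sqrt\epsilon)$. By \eqref{bounds}, the source in \eqref{LS} and the factor $\sqrt w\rho^{-1}\psi_L$ in \eqref{alpha} are dominated by $C\sqrt{(1+|u|)w}$. They converge in mean square, uniformly in these channels. The limits are obtained from
\be\label{psi0}
\psi_L=\big(1,\,2u\theta(u)/E_0\big)^T,\qquad\psi_R=\big(2u\theta(-u)/E_0,\,1\big)^T,\qquad\cW_0=1 .
\ee
If $\psi_*$ is the solution of \eqref{LS} at the critical point, we therefore have
\be\label{tau}
\alpha=\Pi\alpha_*+o(1),\qquad\alpha_*=\xi+\frac1{E_0}\int\ud u\;\psi_L^TV\psi_*,\qquad\tau\xi:=\langle\alpha_*\rangle .
\ee
The matrix $\tau$ has a simple meaning. Averaging $\psi_*=\psi_R\xi-GV\psi_*$ and using \eqref{G} and \eqref{psi0}, we find
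\be\label{bc}
\langle\chi_*\rangle\to\xi\quad(u\to-\infty),\qquad\langle\chi_*\rangle\to\tau\xi,\quad\langle\phi_*\rangle\to0\quad(u\to+\infty).
\ee

The fluctuation $\alpha_*-\langle\alpha_*\rangle$ is a fixed vector orthogonal to the constants. The range of $\Pi$ lies in the spectral subspace $|{-i\nabla_\perp}|\le C\sqrt\epsilon$. By ergodicity, the projectors onto these subspaces converge strongly to the projector onto the constants. Hence $\alpha=\Pi\tau\xi+o(1)$: diffuse transmission is subleading, however strong the disorder.

Since $p,q=O(\sqrt\epsilon)$ and $a_+,b_-\to2$, Eq.~\eqref{T} becomes
\be\label{Tlimit}
\cT=pq\;\mathrm{tr}\,\tau^\dagger\tau+o(\epsilon),
\ee
uniformly in $\omega$ and $\mathbf P$. Both momenta are now evaluated at $s^2=\mathbf P^2$, with $q=0$ if that channel is closed. The integration region has volume $O(\epsilon^2)$, so the remainder contributes $o(\epsilon^3)$. By \eqref{pq}, the measure for the main term is, to leading order,
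\be\label{measure}
\int\ud p_0\,\ud^2p_\perp=\frac\pi4\int_{p^2+q^2<2\epsilon}\ud p^2\,\ud q^2 .
\ee
The integral of $pq$ is $\pi^2\epsilon^3/12$. Inserting this into \eqref{order} proves \eqref{main}.

\section{$\tau$ for strong fields}\label{sec:strong}

We next show that the amplitude does not vanish identically. At the critical point, write $s=E_0\varsigma$, where $\varsigma$ is a spectral value of the $E_0$-independent operator $S(-i\nabla_\perp)$. With $\ell=E_0(|\varsigma|-\varsigma)/2$, we have
\be
\psi_L(0)=(1,\ell)^T,\qquad\psi_R(0)=(-\ell,1)^T,\qquad\cW_0=1+\ell^2 .
\ee
For bounded $\varsigma$, the kernel \eqref{G} is analytic in $\re E_0>0$ and obeys \eqref{bounds} locally uniformly. For large $\varsigma$, analyticity follows from the Neumann series around the massless operator. Thus $\cK_\rho$ is analytic near every positive $E_0$. By Sect.~\ref{sec:nores}, so is $\tau$.

For real $E_0$ we have $|\psi_L(0)||\psi_R(0)|=\cW_0$. Solving \eqref{fiber} across the step then gives, for all $\varsigma$,
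\be\label{Gstrong}
|G(u,u')|\le\frac1{E_0}\Big[1+\frac2{E_0}\min(|u|,|u'|)\Big]e^{-|\varsigma||u-u'|}.
\ee
Hence $\|\cK_\rho\|=O(1/E_0)$, and \eqref{tau} gives $\tau=1+O(1/E_0)$. A nonzero analytic function has only isolated zeros, which proves the statements following \eqref{main}. In particular, the universal strong-field amplitude $L^2T/96\pi$ of \cite{GT2} holds for our whole class of three-dimensional fields.

For $\mathbf g=0$ we can go one order further. Terms of third and higher order in $V$ contribute $O(E_0^{-3})$ to $\tau$. Split $f=\langle f\rangle+\tilde f$. Since $G$ commutes with averaging, the first two orders equal those of the planar field $\langle f\rangle$, plus a term quadratic in $\tilde f$. By \eqref{Gstrong} and dominated convergence, this term is
\be
-\frac1{2E_0^2}\int\ud u\,\ud u'\,\Big\langle\tilde f(u)\big[\sgn(u-u')-\sgn\varsigma\big]e^{-|\varsigma||u-u'|}\tilde f(u')\Big\rangle+o(E_0^{-2}).
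\ee
Here $\sgn\varsigma$ is $S$ evaluated on the direction of the transverse momentum, so it is odd in that momentum. The kernel is therefore antisymmetric under exchange of the two points, and its quadratic form vanishes on the real function $\tilde f$. The planar result of the next section now gives \eqref{strong}.

\section{$\tau$ for planar fields}\label{sec:planar}

For a planar electric field, the Dirac equation at the critical point is
\be\label{planar}
E_0\phi'=(1-f)\chi,\qquad E_0\chi'=(1+f)\phi .
\ee
Integrating from $+\infty$ with the conditions \eqref{bc} gives
\be
\chi_*(u)=\tau\xi+\frac1{E_0^2}\int_{u<u_1<u_2}\ud u_1\ud u_2\,[1+f(u_1)][1-f(u_2)]\,\chi_*(u_2).
\ee
Iterating and taking $u\to-\infty$ yields $\xi=W\tau\xi$, with $W$ as in \eqref{W}. Series of this type are familiar from the theory of the inhomogeneous string \cite{Krein}.

All terms in \eqref{W} are nonnegative. Dropping the lower limit of each odd-numbered variable bounds the $n$th integral by $M^n/n!$, so
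\be
1+M/E_0^2\le W\le e^{M/E_0^2}.
\ee
Moreover, $M=0$ only if $f=1$ almost everywhere to the right of any point where $f>-1$, that is, only for a sharp step. This proves the bound stated in Sect.~\ref{sec:summary}. Within the Sauter family, the extremal role of the sharp step was observed in \cite{Evans}.

As a check, $f=\tanh u$ gives $M=\int_0^\infty\ud x\,\ln(1+x)/[x(1+x)]=\pi^2/6$. This matches the expansion of $W=(E_0/\pi)\sinh(\pi/E_0)$, which follows from Nikishov's exact solution \cite{Nikishov}.

A magnetic field can exceed the bound. Take $\mathbf g=(0,g(u),0)$ with compact support, lying to the left of the region where $f\ne-1$. There \eqref{Dirac} reduces to $E_0\chi'=\sigma_3g\chi$, and therefore
\be
\tau=\frac{e^{\sigma_3\Phi}}{W},\qquad\Phi=\frac1{E_0}\int\ud u\,g=\int\ud x\,A_y .
\ee
The exponent is unchanged, but the amplitude is multiplied by $\cosh2\Phi$, although the electric and magnetic fields do not overlap.

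Condition (i) cannot simply be dropped. If the step is modified to $f=-\sqrt2$ on $-1<u<0$, Eq.~\eqref{planar} gives $W=\cos(1/E_0)$. Its zeros are threshold resonances of the kind discussed in \cite{PPT}.

\section{Slowly decaying fields}\label{sec:slow}

We now consider planar electric fields with $|f|\le1$ and $f(\pm\infty)=\pm1$ that violate \eqref{moment}. A constant rotation of $(\phi,\chi)$ absorbs the transverse momentum into the mass $\gamma_\perp=\sqrt{\gamma^2+\mathbf P^2}$. The equations become $h\phi'=b\chi$ and $h\chi'=a\phi$, with $\gamma\to\gamma_\perp$ in $a$ and $b$.

In this section, $\psi_{L,R}$ are the outgoing solutions in the full field, normalized by $|\phi_L(-\infty)|=|\chi_R(+\infty)|=1$. For monotonic or integrable tails, they exist by Levinson's theorem \cite{CL}. If $\cW$ is their Wronskian, the flux calculation leading to \eqref{T} gives
\be\label{TW}
\cT=\frac{8\,\delta_+\delta_-}{|\cW|^2},\qquad\delta_+=\frac q{a_+},\qquad\delta_-=\frac p{b_-}.
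\ee

\subsection{Breakdown of the cubic law}

Let $f$ be continuously differentiable and monotonic for large $|u|$. On the right tail, $a>0$ and $b/a=2\gamma_\perp/a-1$ is nonincreasing. For $\psi_R$, the quantity $F=|\phi|^2-(b/a)|\chi|^2$ satisfies
\be
F'=-(b/a)'|\chi|^2\ge0,\qquad F(\infty)=2\delta_+^2 .
\ee
Where $b\le0$, it follows that $|\phi|^2\le2\delta_+^2$.

Where $b>0$, the function $X=\re\bar\phi\chi$ increases with $u$, and
\be
h(|\phi|^2)'=2bX,\qquad h(|\chi|^2)'=2aX .
\ee
Moving left from the turning point, the bound on $|\phi|$ thus persists as long as $X\ge0$. Once $X$ is negative it stays negative, and $|\chi|$ grows towards the left.

We combine these facts with flux conservation, $\im\bar\phi\chi=\delta_+$. For $z_+=\phi_R/\chi_R$, they give on the whole right tail
\be
|\chi_R|^2\ge\tfrac12,\qquad\re z_+\le2\delta_+,\qquad|\im z_+|\le2\delta_+,\qquad|z_+|^2\le b/a+4\delta_+^2 .
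\ee
The mirror statements hold on the left for $\phi_L$ and $z_-=-\chi_L/\phi_L$.

Fix a large $R$ and let $\mathsf M$ be the transfer matrix from $-R$ to $R$. Then
\be\label{WM}
\cW=\phi_L(-R)\,\chi_R(R)\;\big(1,-z_+(R)\big)\,\mathsf M\,\big(1,-z_-(-R)\big)^T .
\ee
As $\gamma\to1$, all accumulation points of $-z_\pm$ are real and nonnegative. The matrix $\mathsf M$ tends to that of \eqref{planar}, whose entries are nonnegative. Its upper left entry is $W_R$, the series \eqref{W} restricted to $|u_j|<R$. Hence $\liminf|\cW|\ge W_R/2$, uniformly in the Klein zone.

If $\int\ud u\,|u|\,|f-\sgn u|$ diverges, then $M=\infty$, so $W_R\to\infty$ as $R\to\infty$. Equations \eqref{TW} and \eqref{measure} give
\be\label{littleo}
\ImG=o\big((1-\gamma^2)^3\big).
\ee
Together with Sect.~\ref{sec:planar}, this proves the equivalence stated in Sect.~\ref{sec:summary}.

\subsection{Fields decaying as $E\sim|x|^{-3}$}

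Let $|f-\sgn u|=c_\pm/(2u^2)+O(|u|^{-n})$ for $u\to\pm\infty$, with $c_\pm>0$ and $n>2$. Monotonicity is not needed here. We reduce the problem to a Schr\"odinger equation with an inverse-square tail, whose low-energy behavior is well understood \cite{Yafaev,CSST}.

On the right tail, introduce $\bar u=u+O(1/u)$ by $\ud\bar u=(a/a_+)\ud u$. Then
\be
h^2\partial_{\bar u}^2\chi=\Big[-q^2+\frac{2\gamma_\perp a_+}{a}(1-f)\Big]\chi
=\Big[-q^2+h^2\,\frac{\nu^2-1/4}{\bar u^2}+h^2\mathsf r(\bar u)\Big]\chi ,
\ee
where $\nu=\nu_++O(\epsilon)$ and $\mathsf r=O(\bar u^{-\min(n,3)})$ uniformly. Write $\chi_R=\mathsf h\,Y$, with $\mathsf h(\bar u)=\sqrt{\pi x/2}\,H^{(2)}_\nu(x)$ and $x=q\bar u/h$. The factor $Y$ obeys
\be
Y(\bar u)=1+\int_{\bar u}^\infty\ud u_1\,\mathsf r(u_1)Y(u_1)\int_{\bar u}^{u_1}\ud u_2\,\frac{\mathsf h(u_1)^2}{\mathsf h(u_2)^2}.
\ee
For $\nu>1/2$ the modulus $|\mathsf h|$ is decreasing \cite{Watson}, so the inner integral is bounded by $u_1-\bar u$. Since $\mathsf r$ has a finite first moment, the iteration converges uniformly, and $Y$ and $Y'$ have limits as $\gamma\to1$. The small-$x$ form of the Hankel function gives, at fixed $u$ and up to a phase,
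\be
\psi_R=\frac{\Gamma(\nu_+)}{\sqrt\pi}\Big(\frac{2E_0}q\Big)^{\nu-\frac12}\big[\tilde\psi_R+o(1)\big].
\ee
Here $\tilde\psi_R$ is the real solution of \eqref{planar} with $\tilde\chi_R\simeq u^{1/2-\nu_+}$ at $+\infty$. The left side gives $\tilde\psi_L$, with $\tilde\phi_L\simeq|u|^{1/2-\nu_-}$ at $-\infty$.

By \eqref{planar}, the product $\phi\chi$ is nondecreasing for real solutions, and strictly increasing on the tails. It is therefore negative for $\tilde\psi_R$ and positive for $\tilde\psi_L$. Their Wronskian $\tilde\cW$ is thus nonzero.

We insert these expressions into \eqref{TW} and integrate with \eqref{measure}. The $O(\epsilon)$ shifts of the exponents do not affect the leading term, because $\epsilon\ln\epsilon\to0$. The result is
\be\label{d3}
\ImG=\frac{2L^2TE_0^6\,\nu_+\nu_-}{\Gamma(\nu_+)\Gamma(\nu_-)\Gamma(\beta+1)\,\tilde\cW^2}\Big(\frac{1-\gamma^2}{2E_0^2}\Big)^{\beta}\,[1+o(1)],
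\ee
with $\beta$ as in \eqref{beta3}. Setting $\nu_\pm=1/2$ and $\tilde\cW=W$ reproduces \eqref{main}.

For weak fields and $c_\pm=c$, the exponent approaches the value $2+2\sqrt c/E_0$ found in \cite{GT1,GT2}. For strong fields, $\beta=3+(c_++c_-)/E_0^2+\dots$ remains above $3$. Reference \cite{GT2} reported a cubic law for strong fields with $2<d\le3$. By \eqref{littleo} and \eqref{d3}, that law can only describe an intermediate range, and fails as $\gamma\to1$ at fixed $E_0$. For $d=3$, the extra factor $\epsilon^{\beta-3}$ departs appreciably from one only when $\ln(1/\epsilon)\gtrsim E_0^2$.

\section{Scalar QED}\label{sec:scalar}

For scalars we take $\mathbf g=0$ and assume that $\nabla f$ is bounded. The Klein--Gordon operator is $H=-h^2\partial_u^2+\mathbf Q^2+ab$. The sharp step is now resonant, so we add a barrier to the reference operator,
\be
H_0=-h^2\partial_u^2+\mathbf Q^2+a_\pm b_\pm+2w,\qquad
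V=(\sgn u-f)(\sgn u+f-2\omega)-2w .
\ee
The function $U=V/w$ is bounded and depends continuously on $\omega$. At the critical point, $V=1-f^2-2w\le0$.

Let $\varphi_L\simeq e^{\mu_-u/h}$ and $\varphi_R\simeq e^{-\mu_+u/h}$ be the Jost solutions of $H_0$ at $s=|\mathbf Q|$. Under \eqref{moment}, the standard Volterra estimates \cite{DT}, applied on each half line, show that they are continuous in the parameters and obey \eqref{bounds}. At the critical point both are positive, with $\varphi_L$ nondecreasing and $\varphi_R$ nonincreasing. They are not constant, so
\be
\cW_0=h(\varphi_L'\varphi_R-\varphi_L\varphi_R')>0 .
\ee
The Green function is $G=\varphi_L(u_<)\varphi_R(u_>)/(h\cW_0)$, where $u_<$ and $u_>$ are the smaller and larger argument. For large $s$, both $\cK$ and $\cK_\rho$ are $O(s^{-2})$. The continuity statements of Sect.~\ref{sec:step} therefore carry over.

For the analog of \eqref{apriori}, let $\cE$ consist of the functions with $\varphi'$, $\mathbf Q\varphi$ and $\sqrt w\varphi$ square integrable. The potential of $H_0+tV$ at the critical point is at least $1-f^2$. Hence $(H_0+tV)\varphi=\sqrt w\eta$ implies
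\be\label{scalarest}
h^2\|\varphi'\|^2+\|\mathbf Q\varphi\|^2+\|\sqrt{1-f^2}\,\varphi\|^2\le\|\sqrt w\varphi\|\,\|\eta\| .
\ee
By \eqref{moment}, every line of constant $\mathbf y$ crosses $f=0$ within a fixed bounded interval. As $\nabla f$ is bounded, $1-f^2\ge1/2$ on a subinterval of fixed length. Integrating $\varphi'$ from there bounds $\|\sqrt w\varphi\|^2$ by a constant times the left-hand side of \eqref{scalarest}. Thus $\|\varphi\|_\cE\le C\|\eta\|$.

The rest of Sect.~\ref{sec:derivation} now applies. The source $2\varphi_R/\cW_0$ has incident flux $1/p$, and $\cT=p\,(\alpha,q\alpha)$. We obtain \eqref{main} with
\be
\tau=\frac1{\cW_0}\Big[2-\frac1{E_0}\int\ud u\;\varphi_L\langle V\varphi_*\rangle\Big].
\ee
For planar fields, $\tau=2/(E_0|D|)$ in terms of the constant $D$ of \cite{GT2}, and their formula is recovered.

This amplitude never vanishes. At the critical point, $G$ is a limit of Schr\"odinger resolvents and preserves positivity. Since $V\le0$, so does $-\cK_\rho U$. The spectral radius of such an operator belongs to its spectrum \cite{Schaefer}. As $1+t\cK_\rho U$ is invertible for $0\le t\le1$, this radius is less than one. The Born series for $\varphi_*$ therefore converges and has nonnegative terms, which gives $\tau\ge2/\cW_0>0$.

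The tail estimates of Sect.~\ref{sec:slow} also hold for scalars. On the right, the planar Klein--Gordon equation is the same first-order system, with $(\phi,\chi)=(h\varphi'/2,\varphi)$ and $(a,b)$ replaced by $(2,ab/2)$. On the left it is the mirror image. In \eqref{WM}, the role of $W_R$ is taken by the entry of $\mathsf M$ that maps $\varphi$ to $h\varphi'/2$. This entry is at least
\be
\frac1{2E_0^3}\int_{-R<u_1<u_2<R}\ud u_1\ud u_2\,(u_2-u_1)\,[1-f^2(u_1)][1-f^2(u_2)],
\ee
which again diverges with the first moment. Hence \eqref{littleo} holds. For $d=3$ we recover \eqref{beta3}, and \eqref{d3} without the spin factor $2$ and with $\tilde\cW=E_0(\tilde\varphi_L'\tilde\varphi_R-\tilde\varphi_L\tilde\varphi_R')/2$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the cubic onset of Schwinger pair production does not rely on planar symmetry. It persists under arbitrary periodic or random transverse structure and, in spinor QED, in the presence of localized magnetic fields. Two facts are responsible. A potential that stays between its asymptotic values admits no threshold resonance, and the long waves produced near threshold select only the transverse average of the critical solution. The details of the field enter through the single matrix $\tau$.

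The boundary of this universality class is set by the first moment of the potential tail, independently of the field strength. On that boundary, the exponent varies continuously according to \eqref{beta3}.

Several questions remain open. Our proof gives the limit $\gamma\to1$ but not the width of the critical region. For nonplanar fields in spinor QED, we have not excluded isolated zeros of $\tau$. We also do not know whether the bound $\mathrm{tr}\,\tau^\dagger\tau\le2$ holds for all three-dimensional electric fields; we have proved it for planar fields, and Eq.~\eqref{strong} supports it for strong ones. Fields of finite transverse extent, magnetic fields that extend to infinity, time dependence and radiative corrections lie outside our assumptions and may lead to further universality classes.

\end{document}
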